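\documentclass[10pt]{amsart}
\usepackage{amssymb}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gk}{\mathfrak g_k}
\newcommand{\Gv}{\mathfrak g_v}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cor}{\operatorname{Cor}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Period, index and Shafarevich-Tate groups by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Clark's theorems on the period and index of principal homogeneous spaces over abelian varieties. The main step counts the points of a Galois orbit after reduction modulo a prime. It shows that every nonzero abelian variety over a number field has an infinite group of principal homogeneous spaces whose nonzero members have period $p$ and index divisible by $p^2$. It follows that the $p$-torsion of the Shafarevich-Tate group is unbounded in extensions of degree $p$. This argument needs no polarization, theta group, Brauer group or duality theorem.
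\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $V$ be a principal homogeneous space for an abelian variety $A/k$ of dimension $g \geq 1$. Its \textbf{period} is the order of its class in $H^1(k,A)$. Its \textbf{index} is the greatest common divisor of the degrees of its closed points. The period divides the index, and one wants to know how far apart they can be. When the index is larger, $V$ stays nontrivial over extensions which may give it points everywhere locally, so the question also bears on Shafarevich-Tate groups.

The earlier results closest to ours are these.

\medskip\noindent
(\cite{Lichtenbaum}, \cite{Cassels}, \cite{ONeil}) For $g=1$ the two invariants agree if $k$ is $p$-adic, if $\Br(k)=0$, or if $k$ is a number field and $V$ is everywhere locally trivial.

\medskip\noindent
(\cite{ClarkI}, \cite{ClarkSharif}) An elliptic curve over a number field has infinitely many principal homogeneous spaces of period $p$ and index $p^2$, and $\Sha[p]$ is unbounded in extensions of degree $p$.

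\medskip\noindent
(\cite{ClarkII}) Both groups of results have higher-dimensional versions. For the second, $A$ must have a strong principal polarization (one given by a line bundle over $k$), and Galois must act trivially on $A[p]$ and on the N\'eron-Severi group.

\medskip\noindent
(\cite{Creutz}) The condition on $A[p]$ can be dropped.

\medskip\noindent
(\cite{OuyangXie}, as summarized in \cite{KimYu}) For every $A$, the $n$-rank of $\Sha$ is unbounded in cyclic extensions of degree $n$.

\medskip
Our purpose is to simplify the proofs of the main theorems of \cite{ClarkII}, above all Theorems 6 and 7, which draw most heavily on the machinery of that paper. We prove all of them, keeping the numbering of the June 2004 version, and we use no result proved there.

\begin{thm}
Fix $g$ and a prime $p$. Suppose that $k$ is \\
(i) a $p$-adic field containing $\mu_p$, with $[k:\Q_p] \geq g-2$; or \\
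(ii) a number field containing a certain number field $k(p,g)$; or \\
(iii) the maximal unramified extension of a $p$-adic field containing $\mu_p$. \\
Then some $g$-dimensional abelian variety over $k$ has a principal homogeneous space of period $p$ and index $p^g$. If the dimension is left free, period $p$ and index at least $p^g$ occur over every number field.
\end{thm}

For principally polarized $A$, call $A[n]$ \textbf{Lagrangian} if it is the direct sum of two Galois-stable subgroups, each isotropic for the Weil pairing.

\begin{thm}
Let $A$ be principally polarized over a $p$-adic field, with $n$ odd or $A[n]$ Lagrangian. Then every $V \in H^1(k,A)[n]$ has a point of degree at most $g!\,n^g$.
\end{thm}

\begin{thm}
Let $A/k$ be strongly principally polarized and $V \in H^1(k,A)[n]$. If $\Br(k)=0$, or if $k$ is a number field and $V \in \Sha(A/k)$, then $V$ has a point of degree at most $g!\,n^g$.
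\end{thm}

A class split in degree $N$ is visible in an abelian variety of dimension at most $gN$ \cite{AgasheStein}, so Theorem 3 gives:

\begin{cor}
For a strongly principally polarized $A$ over a number field, every element of $\Sha(A/k)[n]$ has visibility dimension at most $g \cdot g!\,n^g$.
\end{cor}

\begin{thm}
Suppose that each element of $\Br(k)[n]$ has a splitting field of degree dividing $n^a$. Let $A/k$ be strongly principally polarized, with $n$ odd or $A[n]$ Lagrangian. Then every $V \in H^1(k,A)[n]$ has a point of degree at most $g!\,n^{g+a}$.
\end{thm}

\begin{thm}
Let $A$ be any nonzero abelian variety over a number field $k$, and let $p$ be any prime. Then $H^1(k,A)[p]$ has an infinite subgroup in which each nonzero element has index divisible by $p^2$.
\end{thm}

\begin{thm}
For $A$, $k$, $p$ as in Theorem 6 and any $a \geq 1$, infinitely many extensions $l/k$ of degree $p$ satisfy $\#\Sha(A/l)[p] \geq p^a$.
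\end{thm}

\begin{cor}
The order of $\Sha(A/l)[p]$ is unbounded for $[l:k] \leq p$. Thus the function $F(g,p)$ of \cite[Corollary 8]{ClarkII} may be taken to be $p$.
\end{cor}

\noindent
Remark: 1) The proofs of Theorem 6 in \cite{ClarkI}, \cite{ClarkII}, \cite{ClarkSharif} and \cite{Creutz} show that the period-index obstruction, a map to $\Br(k)$ defined by a theta group, does not vanish. The first three compute it with norm residue symbols and apply class field theory. The last uses a theorem of Zarhin, local duality and a Grunwald-Wang type theorem. The obstruction concerns divisors, and the hypotheses on the polarization and the N\'eron-Severi group serve to pass from points to divisors. We work with the points themselves. Lemma 12 replaces the whole obstruction theory, and its one substantial input is the weak Mordell-Weil theorem. I have not found this lemma, or Theorem 6 for arbitrary $A$, in the literature.

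2) Several surrounding ideas are borrowed. Primes at which all of $A(k)$ becomes divisible, and corestriction from $k(A[p])$, are used in \cite{ClarkSharif}. The passage from Theorem 6 to Theorem 7 is Clark's, arranged as in \cite{Creutz}. Section 3 condenses the argument of \cite{Gerritzen} and \cite{ClarkII}. Section 4 follows the strategy of \cite{Lichtenbaum}, \cite{ONeil} and \cite{ClarkII}, but the Galois cohomology of Heisenberg groups gives way to two standard facts about line bundles.

\medskip
Section 2 fixes a model for $V$. Section 3 proves Theorem 1, Section 4 proves Theorems 2, 3 and 5, and Section 5 proves Theorems 6 and 7. These three sections are independent of one another. Section 6 has a remark on cyclic extensions.

\medskip\noindent
Notation and conventions: The field $k$ is perfect, with absolute Galois group $\Gk$, and its characteristic divides neither $n$ nor $p$. For each finite place $v$ of a number field we fix an extension to $\kbar$, with decomposition and inertia groups $\Gv \supset I_v$. Picard groups are written additively, and $A^\vee$ is the dual of $A$.

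\section{Principal homogeneous spaces as twisted Galois actions}

By the Kummer sequence, each $V \in H^1(k,A)[n]$ is represented by a cocycle $\xi: \Gk \to A[n]$. We may identify $V_{\kbar}$ with $A_{\kbar}$ so that Galois acts on $V(\kbar)$ by
\begin{equation}\label{twist}
\sigma * x = \sigma x + \xi(\sigma).
\end{equation}
The closed points of $V$ are the orbits of this action, and the degree of a closed point is the size of its orbit. Since $n(\sigma * x) = \sigma(nx)$, multiplication by $n$ is a $k$-morphism $\pi: V \to A$.

\section{Large indices from Tate curves}

\noindent
\emph{Proof of Theorem 1}: In cases (i) and (iii), put $F=k$ and let $E$ be the Tate curve with parameter $q=p^p$. In case (ii), take $E/\Q$ with $j$-invariant $1/p$. Choose $k(p,g)$ to contain $\Q(E[p])$ and to have a place above $p$, of local degree at least $g$, at which $E$ is a Tate curve. Let $F$ be a completion of $k$ above that place, and let $q$ be the Tate parameter. In each case a $p$th root of $q$ defines a point $T \in E(k)$ of order $p$.

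The group $F^*/F^{*p}$ has dimension at least $g$. Indeed, its dimension is $[F:\Q_p]+2$ for a $p$-adic field containing $\mu_p$, and passage to the maximal unramified extension kills only one dimension. In case (iii) we apply this to a large finite subextension. Since $\mu_p \subset k$ and $k$ is dense in $F$, Kummer theory gives a homomorphism $\chi=(\chi_i): \Gk \to (\Z/p)^g$ which is surjective on $\mathfrak g_F$. Let $V \in H^1(k,E^g)[p]$ be the class of $(\chi_i T)_i$.

The valuation gives a Galois-invariant homomorphism
\[ \ord: E(\overline F) = \overline F^*/q^{\Z} \longrightarrow \Q/\ord(q)\Z, \]
which is injective on $\langle T\rangle$. It kills all coboundaries. Hence every splitting field of $V_F$ kills $\chi$, and so has degree divisible by $p^g$. The index of $V$ is a multiple of that of $V_F$, and the field cut out by $\chi$ splits $V$. So $V$ has index $p^g$ and period $p$.

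For any number field $k_0$, apply this to $k=k_0\cdot k(p,g)$ and take the Weil restriction of $V$ to $k_0$. The period is unchanged, by Shapiro's lemma. A point of degree $N$ on the restriction gives a zero-cycle of degree $N$ on $V$, so $p^g \mid N$. \qed

\section{The obstruction to a rational divisor}

\subsection{Three lemmas}
Let $V \in H^1(k,A)[n]$. We use the standard exact sequence, compatible with extension of $k$,
\[ 0 \to \Pic(V) \to \Pic(V_{\kbar})^{\Gk} \stackrel{\delta}{\longrightarrow} \Br(k). \]
The map $\delta$ is zero if $V(k) \neq \emptyset$. By \eqref{twist}, $\sigma$ acts on $\Pic(V_{\kbar})=\Pic(A_{\kbar})$ by its usual action followed by translation by $\xi(\sigma)$.

Let $\Theta \in \Pic(A)$ define a principal polarization. Translation by $A[n]$ fixes $n\Theta$, by the theorem of the square, and every translation fixes $\Pic^0$. So $\delta$ is defined on $n\Theta$ and on $A^\vee(k)$.

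\begin{lemma}
If $\delta(n\Theta+M)=0$ for some $M \in A^\vee(k)$, then $V$ has a point of degree at most $g!\,n^g$.
\end{lemma}

\noindent
\emph{Proof}: If $n=1$, or if $k$ is finite (Lang's theorem), then $V$ is trivial. Otherwise $n\Theta+M$ is a line bundle on $V$ which is geometrically a translate of $n\Theta$. It is therefore ample and base point free, with self-intersection number $g!\,n^g$ \cite[\S\S 16, 17]{AV}. As $k$ is infinite, some $g$ members of its linear system are defined over $k$ and meet properly. They cut out an effective zero-cycle of that degree. \qed

\begin{lemma}
If $n$ is odd or $\Theta$ is symmetric, then $n\,\delta(n\Theta)=0$.
\end{lemma}

\noindent
\emph{Proof}: Put $D=[-1]^*\Theta-\Theta \in A^\vee(k)$. The formula for pullback by $[n]$ \cite[\S\S 6, 8]{AV} gives
\[ \pi^*\Theta=n^2\Theta+\tbinom n2 D, \qquad \pi^*D=nD. \]
So $n^2\Theta$ equals $\pi^*\Theta$ if $D=0$, and equals $\pi^*(\Theta-\frac{n-1}{2}D)$ if $n$ is odd. Either way it is a line bundle on $V$, and $\delta$ kills it. \qed

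\medskip
The conclusion of Lemma 10 is known through theta groups; see \cite{ClarkII} and the discussion of Zarhin's theorem in \cite[\S 2]{Creutz}.

\begin{lemma}
If $n$ is even and $A[n]$ is Lagrangian, then the principal polarization is defined by a symmetric $\Theta \in \Pic(A)$.
\end{lemma}

\noindent
\emph{Proof}: We use the following fact (\cite[\S 2]{Mumford}; see also \cite{PoonenRains}). The symmetric classes in $\Pic(A_{\kbar})$ defining a given principal polarization correspond bijectively and $\Gk$-equivariantly to the functions $q:A[2]\to\{\pm1\}$ with
\[ q(u+u')=q(u)\,q(u')\,e_2(u,u'), \]
where $e_2$ is the Weil pairing. The correspondence records the action of $[-1]$ on the fibers over $A[2]$.

Multiplying the decomposition of $A[n]$ by $n/2$ gives a Galois-stable decomposition $A[2]=H\oplus H'$. Both summands are isotropic, since $e_2(\frac n2x,\frac n2y)=e_n(x,y)^{n/2}$. For $h\in H$ and $h'\in H'$, put $q(h+h')=e_2(h,h')$. This $q$ satisfies the displayed identity and is Galois invariant. The corresponding symmetric class is invariant too, and it lies in $\Pic(A)$ because $A(k)\neq\emptyset$. \qed

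\subsection{The proofs of Theorems 3 and 5}
In Theorem 3 we have $\delta(n\Theta)=0$. This is clear if $\Br(k)=0$. If $V$ is everywhere locally trivial, then $\delta(n\Theta)$ vanishes in every $\Br(k_v)$, and hence in $\Br(k)$. Apply Lemma 9.

In Theorem 5, Lemmas 10 and 11 let us choose $\Theta$ with $\delta(n\Theta)\in\Br(k)[n]$. Split this class by an extension $l/k$ of degree dividing $n^a$, and apply Lemma 9 over $l$. \qed

\subsection{The proof of Theorem 2}
Every polarization over a $p$-adic field is strong \cite[\S 4]{PoonenStoll}. So by Lemma 11 we can choose $\Theta \in \Pic(A)$, symmetric if $n$ is even. This condition passes to divisors of $n$, so we may assume that $n$ is the period of $V$.

For $M\in A^\vee(k)$, the automorphisms of $M$ lying over translations form an extension $0\to\Gm\to G_M\to A\to0$. Let $\langle V,M\rangle\in\Br(k)=\Q/\Z$ be the image of $V$ under its connecting map. Tate's duality theorem \cite[I.3.4]{Milne} says that this pairing identifies $H^1(k,A)$ with the Pontrjagin dual of $A^\vee(k)$. Hence $M\mapsto\langle V,M\rangle$ has image $\Br(k)[n]$.

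Lift each $\xi(\sigma)$ to $t_\sigma\in G_M(\kbar)$. The semilinear maps $t_\sigma\circ\sigma$ on $M$ cover the action \eqref{twist}. Their failure to be a descent datum is the cocycle $t_\sigma\,\sigma(t_\tau)\,t_{\sigma\tau}^{-1}$, which also computes the connecting map. Thus $\delta(M)=\pm\langle V,M\rangle$, and $\delta(A^\vee(k))=\Br(k)[n]$. By Lemma 10, some $M$ has $\delta(n\Theta+M)=0$. Apply Lemma 9. \qed

\section{Growth of the Shafarevich-Tate group in degree $p$}

Now $A$ is any nonzero abelian variety over a number field $k$. Let $K$ be the field obtained from $k$ by adjoining $\mu_p$ and all points $x$ with $p^2x\in A(k)$. It is Galois over $k$, and finite because $A(k)/p^2A(k)$ is finite. Call a finite place $v\nmid p$ \textbf{admissible} if $A$ has good reduction at $v$ and $v$ splits completely in $K$. At such a place $\Gv$ fixes $A[p]$, so a cocycle with values in $A[p]$ restricts to a homomorphism on $\Gv$.

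\subsection{Counting the points of an orbit}

\begin{lemma}
Let $V$ be given by a cocycle $\xi:\Gk\to A[p]$. Suppose that for some admissible $v$ we have $\xi(I_v)\neq0$ and $\xi(\Gv)$ is not cyclic. Then every closed point of $V$ has degree divisible by $p^2$.
\end{lemma}

\noindent
\emph{Proof}: Let $\tilde A$ be the group of geometric points of the reduction of $A$ at $v$. Reduction $x\mapsto\tilde x$ is a $\Gv$-equivariant homomorphism $A(\kbar)\to\tilde A$, and $I_v$ acts trivially on $\tilde A$. Reduction is bijective on $p^2$-torsion, and we use it to identify $A[p]$ with $\tilde A[p]$. Choose $\tau\in I_v$ and $\sigma\in\Gv$ with
\[ S:=\xi(\tau)\neq0, \qquad T:=\xi(\sigma)\notin\langle S\rangle. \]

Let $Z\subset A(\kbar)$ be an orbit of the action \eqref{twist}, of size $N$. Let $\tilde Z$ be its reduction, counted with multiplicities. Then $\tilde Z$ is preserved by the two maps
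\[ y\mapsto y+S, \qquad y\mapsto\sigma y+T. \]
Invariance under the first shows that $\tilde Z$ consists of cosets $y_1+\langle S\rangle,\ldots,y_d+\langle S\rangle$, repetitions allowed. So $N=pd$. The second map permutes these cosets, since $\sigma S=S$. With $Q=y_1+\cdots+y_d$, this gives
\begin{equation}\label{cosets}
\sigma Q+dT\equiv Q \pmod{\langle S\rangle}.
\end{equation}

We claim that $\sigma Q=Q$. Let $R\in A(\kbar)$ be the sum of the points of $Z$. For any $\rho\in\Gk$, summing \eqref{twist} over $Z$ gives $R=\rho R+N\xi(\rho)=\rho R$, because $p\mid N$. So $R\in A(k)$. Summing $\tilde Z$ coset by coset gives $\tilde R\equiv pQ \pmod{\langle S\rangle}$, whence $p^2Q=p\tilde R$. As reduction is bijective on $p^2$-torsion, $Q$ is the reduction of a point $x$ with $p^2x=pR$. This $x$ lies in $A(K)$, which $\Gv$ fixes. The claim follows.

Now \eqref{cosets} says that $dT\in\langle S\rangle$. So $p\mid d$, and $p^2\mid N$. \qed

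\subsection{The proof of Theorem 6}
We first show that every admissible $v$ has a cocycle satisfying the hypothesis of Lemma 12. Take independent points $S,T\in A[p]$ and characters $\psi,\chi:\Gv\to\Z/p$, with $\psi$ ramified and $\chi$ unramified and nonzero. Such a $\psi$ exists because $\mu_p\subset k_v$. It is enough to find a class in $H^1(k,A[p])$ restricting to $\psi S+\chi T$ on $\Gv$.

Over $K$ we have $A[p]\cong\mu_p^{2g}$, so $H^1(K,A[p])\cong(K^*/K^{*p})^{2g}$, and likewise for the completions of $K$. By weak approximation there is an $\eta\in H^1(K,A[p])$ which equals $\psi S+\chi T$ at the chosen place above $v$ and vanishes at the other places above $v$. Since $v$ splits completely in $K$, the localization of $\Cor_{K/k}\eta$ at $v$ is the sum of these components. So $\Cor_{K/k}\eta$ is the required class.

Next we choose admissible places $v_i$ and cocycles $\xi_i$ inductively. A cocycle vanishes on an open subgroup of $\Gk$, and infinitely many places split completely in any finite extension. So there is an admissible $v_i$ such that $\xi_1,\ldots,\xi_{i-1}$ vanish on $\mathfrak g_{v_i}$. Let $\xi_i$ satisfy the hypothesis of Lemma 12 at $v_i$.

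An $\F_p$-linear combination $c_1\xi_1+\cdots+c_r\xi_r$ with $c_r\neq0$ agrees with $c_r\xi_r$ on $\mathfrak g_{v_r}$. By Lemma 12 its class in $H^1(k,A)$ has index divisible by $p^2$, and in particular is nonzero. Hence the $\xi_i$ span an infinite subgroup $W\subset H^1(k,A)[p]$ with the stated property. \qed

\subsection{The proof of Theorem 7 and Corollary 8}
Let $B$ be the finite set consisting of the infinite places, the places above $p$ and the places of bad reduction. We use three classical facts.
\begin{itemize}
\item Each group $H^1(k_v,A)[p]$ is finite.
\item A class in $H^1(k,A)$ is locally trivial at all but finitely many places.
\item For $v\notin B$, an extension of $k_v$ with ramification index divisible by $p$ kills $H^1(k_v,A)[p]$ \cite[Corollary 1 to Theorem 1]{LangTate}.
\end{itemize}

The elements of $W$ which are trivial at all places of $B$ form a subgroup of finite index. It is infinite, so it contains a subgroup $H$ of order $p^a$. Let $\Sigma$ be the set of places at which some element of $H$ is nontrivial. This set is finite and disjoint from $B$.

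Choose any finite place $u$, choose $c\in k^*$ of valuation $1$ at each place of $\Sigma\cup\{u\}$, and put $l=k(c^{1/p})$. Then $l/k$ has degree $p$ and is totally ramified at these places, so restriction maps $H$ into $\Sha(A/l)[p]$. The map is injective, because no nonzero element of $W$ has a point of degree dividing $p$. Each $l$ is ramified at only finitely many places, so varying $u$ gives infinitely many $l$. This proves Theorem 7, and Corollary 8 follows at once. \qed

\section{Final remarks}

With Dirichlet's theorem for ray classes, the same proof makes $l/k$ cyclic. This recovers the theorem of \cite{OuyangXie} for number fields and prime degree.

To see this, add to $B$ all places above rational primes that ramify in $K$, and take each $v=v_i$ above a rational prime congruent to $1$ modulo $p$. Let $b\in K^*$ be one of the $2g$ Kummer coordinates of $\eta$. Write $(b)=\mathfrak a\mathfrak b$, with $\mathfrak a$ supported above $v$ and $\mathfrak b$ prime to $v$. The ray class of $\mathfrak b$ modulo $\prod_{w\mid v}w$ contains a prime $\mathfrak q\nmid p$ of absolute degree one, and $N\mathfrak q\equiv1\pmod p$ because $\mu_p\subset K$. Write $\mathfrak q=c\mathfrak b$ with $c\equiv1$ modulo each $w\mid v$. Replacing $b$ by $bc$ does not change its classes above $v$, and its divisor becomes $\mathfrak a\mathfrak q$.

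Outside $B$, the classes $\xi_i$ now ramify only above primes $\ell\equiv1\pmod p$. An unramified class at a place outside $B$ has trivial image in $H^1(k_v,A)$ \cite[I.3.8]{Milne}. So $\Sigma$ lies above finitely many such $\ell$, all unramified in $k$. Choose a Dirichlet character of order $p$ and conductor $\ell$ for each of them, and for one further such prime. Their product cuts out a cyclic extension $F/\Q$ of degree $p$ ramified at each $\ell$, and we may take $l=kF$ in Section 5.3.

\begin{thebibliography}{Poonen-Rains}

\bibitem[Agashe-Stein]{AgasheStein} A. Agashe and W. Stein, \emph{Visibility of Shafarevich-Tate groups of abelian varieties}, J. Number Theory 97 (2002), 171--185.

\bibitem[AV]{AV} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem[Cassels]{Cassels} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. IV}, J. reine angew. Math. 211 (1962), 95--112.

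\bibitem[Clark I]{ClarkI} P. L. Clark, \emph{The period-index problem in WC-groups I: elliptic curves}, J. Number Theory 114 (2005), 193--208.

\bibitem[Clark II]{ClarkII} P. L. Clark, \emph{The period-index problem in WC-groups II: abelian varieties}, arXiv:math/0406135, June 2004.

\bibitem[Clark-Sharif]{ClarkSharif} P. L. Clark and S. Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory 4 (2010), 151--174.

\bibitem[Creutz]{Creutz} B. Creutz, \emph{Potential Sha for abelian varieties}, J. Number Theory 131 (2011); arXiv:1010.3349.

\bibitem[Gerritzen]{Gerritzen} L. Gerritzen, \emph{Periode und Index eines prinzipal-homogenen Raumes \"uber gewissen abelschen Variet\"aten}, Manuscripta Math. 8 (1973), 131--142.

\bibitem[Kim-Yu]{KimYu} M. Kim and M. Yu, \emph{Growth of Tate-Shafarevich groups under quadratic twists}, arXiv:2612.30264.

\bibitem[Lang-Tate]{LangTate} S. Lang and J. Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer. J. Math. 80 (1958), 659--684.

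\bibitem[Lichtenbaum]{Lichtenbaum} S. Lichtenbaum, \emph{The period-index problem for elliptic curves}, Amer. J. Math. 90 (1968), 1209--1223.

\bibitem[Milne]{Milne} J. S. Milne, \emph{Arithmetic Duality Theorems}, second edition, 2006.

\bibitem[Mumford]{Mumford} D. Mumford, \emph{On the equations defining abelian varieties. I}, Invent. Math. 1 (1966), 287--354.

\bibitem[O'Neil]{ONeil} C. O'Neil, \emph{The period-index obstruction for elliptic curves}, J. Number Theory 95 (2002), 329--339.

\bibitem[Ouyang-Xie]{OuyangXie} Y. Ouyang and J. Xie, \emph{The growth of Tate-Shafarevich groups in cyclic extensions}, Compositio Math. 158 (2022).

\bibitem[Poonen-Rains]{PoonenRains} B. Poonen and E. Rains, \emph{Self cup products and the theta characteristic torsor}, Math. Res. Lett. 18 (2011); arXiv:1104.2105.

\bibitem[Poonen-Stoll]{PoonenStoll} B. Poonen and M. Stoll, \emph{The Cassels-Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999), 1109--1149.

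\end{thebibliography}

\end{document}
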